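\documentclass{ws-ijmpd}

\def\apio{A_{\rm Pio}}
\def\vpio{v_{\rm Pio}}
\def\bds#1{\boldsymbol{#1}}

\begin{document}

\title{CAN VELOCITY-DEPENDENT PIONEER-TYPE FORCES HIDE BEYOND 20 AU? A TEST WITH THE INNER SATELLITES OF NEPTUNE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper we test at 30 AU the four forces, linear or quadratic in the heliocentric radial velocity $v_r$, that were proposed to mimic the Pioneer anomaly. Planetary data have left room for them at such distances. These forces act differently on a planet and on its satellite, and make the satellite's mean motion drift. We derive the drift for an arbitrary velocity law, together with a lower bound on the trace it leaves in published orbital fits. We then compare the mean motions of Despina, Galatea, Larissa and Proteus measured in 1989--2003 and in 2004--2016. All four forces are ruled out. The two that had survived, proportional to $|v_r|$ and $v_r^2$, are rejected at about $10\sigma$ and limited to $15\%$ and $13\%$ of the Pioneer strength ($2\sigma$). Those proportional to $v_r$ and $|v_r|v_r$ are limited to $0.20\%$ and $0.34\%$. Every even or odd power law with exponent between $0.2$ and $10$ is also excluded, and no monotonic law can vary by more than $1.2\%$ of the anomaly over $|v_r|\leq 9$ km s$^{-1}$.
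\end{abstract}

\section{Introduction}

The Doppler tracking of Pioneer 10 and 11 revealed an unexplained, roughly sunward acceleration\cite{And02}
\begin{equation}
\apio=(8.74\pm1.33)\times10^{-10}\ {\rm m\ s^{-2}}
\end{equation}
at heliocentric distances beyond about 20 AU, where the probes were receding at $\vpio\approx1.2\times10^4$ m s$^{-1}$. Thermal recoil accounts for this Pioneer anomaly\cite{Rie11,Tur12} within an uncertainty of roughly $20\%$. That result depends on a model of the spacecraft, so it is worth asking independently whether such a force acts on natural bodies. A constant one is incompatible with the motion of the outer planets.\cite{IG06,Sta08}

A force that grows with the radial velocity $v_r$ is much harder to detect, because planetary orbits are nearly circular. We write it as
\begin{equation}
\bds A=-F(v_r)\,\hat{\bds r},\label{force}
\end{equation}
where $\hat{\bds r}$ points from the Sun to the body. In the numbering of Standish,\cite{Sta08} the proposed laws are
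\begin{equation}
F^{(2)}=\eta{\cal K}|v_r|,\quad F^{(3)}=\eta{\cal K}v_r,\quad F^{(4)}=\eta{\cal H}v_r^2,\quad F^{(5)}=\eta{\cal H}|v_r|v_r,\label{laws}
\end{equation}
with ${\cal K}=\apio/\vpio=7.28\times10^{-14}$ s$^{-1}$ and ${\cal H}=\apio/\vpio^2=6.07\times10^{-18}$ m$^{-1}$. We have inserted an amplitude $\eta\geq0$, which equals 1 if the force explains the anomaly.

Standish\cite{Sta08,Sta10} refitted the planetary ephemerides with these forces and could not exclude their presence beyond about 20 AU. Iorio\cite{Ior09} computed their secular effects on the planets. He argued against $F^{(3)}$ and $F^{(5)}$ from the accuracy of the semimajor axes. He found that $F^{(2)}$ and $F^{(4)}$, which produce only perihelion precessions, were still allowed beyond Jupiter.

Ranging to Cassini has since closed the question at 10 AU. The extra precession of Saturn is\cite{PP13} $-0.32\pm0.47$ milliarcseconds per century (mas cy$^{-1}$), against the $-1100$ and $-29$ mas cy$^{-1}$ predicted\cite{Ior09} by $F^{(2)}$ and $F^{(4)}$. For Uranus the predictions are $-900$ and $-15$ mas cy$^{-1}$, while the formal uncertainty is\cite{Ior19} 48 mas cy$^{-1}$. If this is enlarged tenfold, as formal errors were in Ref.~\refcite{Ior09}, neither force is excluded. For Neptune, $F^{(4)}$ predicts only $-0.4$ mas cy$^{-1}$. We know of no test that excludes these two forces in the region where the anomaly was reported.

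In this paper we use satellites instead of planets. The radial velocity of Neptune is about 50 m s$^{-1}$, but that of its inner moons swings through up to $\pm10$ km s$^{-1}$ on every revolution. These moons thus sample $F$ at nearly the Pioneer speed, and at a distance covered by the Pioneer 11 data.\cite{And02} The closest earlier work is Ref.~\refcite{Ior10}, where Neptune's satellites were used to examine the constant form of the anomaly. Here we keep only the difference between the accelerations of satellite and planet, in which a constant force cancels and a velocity-dependent one does not. The resulting observable, a drift of the mean motion, is the classical one of tidal studies.\cite{Lai20}

Table~\ref{data} collects the data. They come from two orbital solutions based on separate observations.
\begin{itemize}
\item Solution I, by Jacobson and Owen,\cite{JO04} combines the Voyager 2 images of 1989 with Hubble Space Telescope (HST) and ground-based astrometry from 1997 to 2003.
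\item Solution II, by Showalter et al.,\cite{Sho19} uses the HST campaigns of 2004--2005, 2009 and 2016.
\end{itemize}
Both fit precessing ellipses with a constant sidereal mean motion $n$.

\begin{table}[h]
\tbl{Semimajor axes $a$, orbital speeds $u=na$, mean motions from solutions I and II, and their relative difference $y=(n_{\rm II}-n_{\rm I})/n$.}
{\begin{tabular}{@{}lccccc@{}}\toprule
Satellite & $a$ (km) & $u$ (km s$^{-1}$) & $n_{\rm I}$ (deg d$^{-1}$) & $n_{\rm II}$ (deg d$^{-1}$) & $y$ ($10^{-8}$)\\
\colrule
Despina & 52,526 & 11.414 & 1075.733061 & 1075.733079 & $+1.67$\\
Galatea & 61,953 & 10.508 & 839.661288 & 839.661311 & $+2.74$\\
Larissa & 73,548 & 9.643 & 649.054076 & 649.054085 & $+1.39$\\
Proteus & 117,647 & 7.623 & 320.765626 & 320.765625 & $-0.31$\\
\botrule
\end{tabular}\label{data}}
\end{table}

The formal errors of $y$ are about $3\times10^{-8}$ or less and are dominated by solution I.\footnote{The values of $n_{\rm II}$ for Galatea, Larissa and Proteus, with errors of 5, 4 and $1\times10^{-6}$ deg d$^{-1}$, are reproduced in Ref.~\refcite{Sou22}. The value $n_{\rm I}=839.66129\pm0.00002$ deg d$^{-1}$ for Galatea is reproduced in Ref.~\refcite{deP18}. The other four mean motions and their errors are quoted from memory and were not re-checked against the original tables. Galatea alone excludes all the forces of Eq.~(\ref{laws}); see Sec.~\ref{errors}.} For each satellite we adopt the larger value
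\begin{equation}
\sigma=4\times10^{-8}.
\end{equation}
The four entries scatter about their mean by only $1.3\times10^{-8}$, which gives no reason to inflate $\sigma$ further.

\section{The orbital effects of velocity-dependent forces on the satellites of Neptune}

\subsection{The drift of the mean motion}\label{general}

We assume that Eq.~(\ref{force}) acts on each body according to the velocity of its center of mass, and that the ordinary gravitational forces are unchanged.

Let $r$ be the heliocentric distance of the planet, $V=\dot r$ its radial velocity, and $\bds k$ the unit vector from the Sun to the planet. Let $\bds\rho$ and $\bds u$ be the position and velocity of the satellite relative to the planet, and put $w=\bds k\cdot\bds u$. Up to terms of order $a/r<3\times10^{-5}$, the satellite has radial velocity $V+w$. Its planetocentric motion is therefore perturbed by
\begin{equation}
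\delta\bds A=-\left[F(V+w)-F(V)\right]\bds k.\label{diff}
\end{equation}

Take a circular orbit, and let $s$ be the cosine of the Sun's latitude above its plane. With a suitable origin for the orbital phase $\theta$,
\begin{equation}
\bds k\cdot\bds\rho=as\sin\theta,\qquad w=b\cos\theta,\qquad b=us.
\end{equation}
Let $A_T$ and $A_R$ be the components of $\delta\bds A$ along $\bds u$ and $\bds\rho$. The Gauss equations\cite{MD99} for $a$ and for the mean longitude $\lambda$ reduce to
\begin{equation}
\dot a=\frac{2A_T}{n},\qquad \dot\lambda=n-\frac{2A_R}{na},\label{gauss}
\end{equation}
and Eq.~(\ref{diff}) gives
\begin{equation}
A_T=-\left[F(V+w)-F(V)\right]\frac{w}{u},\qquad A_R=-\left[F(V+w)-F(V)\right]s\sin\theta.
\end{equation}

We average over $\theta$ with $V$ and $s$ held fixed. Since $A_R$ is odd in $\theta$, its average vanishes, and the mean longitude is affected only through $n$. Using $\dot n/n=-3\dot a/2a$ and $\langle w\rangle=0$, we obtain
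\begin{equation}
\ddot\lambda=nq,\qquad q\equiv\left\langle\frac{\dot n}{n}\right\rangle=\frac{3}{u^2}\left\langle wF(V+w)\right\rangle.\label{q1}
\end{equation}
The phase average has density $1/(\pi\sqrt{b^2-w^2})$ in $w$. An integration by parts then gives
\begin{equation}
q=\frac{3}{\pi u^2}\int_{V-b}^{V+b}\sqrt{b^2-(v-V)^2}\;dF(v),\label{q2}
\end{equation}
valid for any $F$ of bounded variation on the range sampled.

The kernel in Eq.~(\ref{q2}) is non-negative and decreases with $|v-V|$. This fixes the sign of the drift for two wide classes of forces.
\begin{itemize}
\item[(a)] If $F$ is non-decreasing, as $F^{(3)}$ and $F^{(5)}$ are, then $q\geq0$.
\item[(b)] If $F$ is even and non-decreasing in $|v|$, as $F^{(2)}$ and $F^{(4)}$ are, then $qV\geq0$. Indeed, the contributions from $v$ and $-v$ have opposite signs, and the one whose velocity is closer to $V$ has the larger weight.
\end{itemize}
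Thus even forces of class (b), which leave a planet's own semimajor axis without secular change, do change that of its satellites while the planet approaches or recedes from the Sun.

It remains to specify $s$ and $V$. Neptune's obliquity is $28.3^\circ$, and the four orbits lie within about $1^\circ$ of its equator, so
\begin{equation}
s\geq s_0=\cos30^\circ.\label{smin}
\end{equation}
From the mean planetary elements,\cite{SW13} Neptune's distance in AU at the date $t$, in years, is
\begin{equation}
r=30.070-0.258\cos M+0.005\cos\frac{2\pi(t-1996.8)}{12.8}+0.003\cos\frac{2\pi(t-1989.5)}{35.9},\label{dist}
\end{equation}
with $M=259.9^\circ+2.185^\circ(t-2000)$. The last two terms are the reflex motion of the Sun due to Jupiter and Saturn. For 23 August 2016 this expression gives 29.951 AU, against the ephemeris value\cite{Sou22} of 29.954 AU.

From 1989 to 2016 the Keplerian part of $V$ lies between $-47$ and $-39$ m s$^{-1}$, and the reflex part is smaller than 17 m s$^{-1}$ in magnitude. Hence, throughout the observations,
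\begin{equation}
-65\ {\rm m\ s^{-1}}<V<-20\ {\rm m\ s^{-1}},\qquad |V|/b<10^{-2}.\label{Vrange}
\end{equation}
In both classes $q$ therefore keeps one sign, positive in (a) and negative in (b).

\subsection{The trace left in the fitted mean motions}\label{fits}

A fit that ignores the force absorbs part of its effect into the initial longitude and the mean motion. We now show that it must still leave a difference between $n_{\rm I}$ and $n_{\rm II}$.

The eccentricity and inclination produce signatures that oscillate at the orbital frequency. We therefore treat each mean motion as the slope of a least-squares line through the longitudes observed at epochs $t_j$, with weights $\mu_j$ and weighted mean epoch $\bar t$. We make two weak assumptions about the weights:
\begin{itemize}
\item In solution I, the Voyager data carry at least half of the total weight. They are far more precise than the later positions.\cite{Bro20}
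\item In solution II, the 2009 and 2016 campaigns together carry at least one eighth of the total weight.
\end{itemize}
The Voyager encounter and the 2009 campaign are each treated as a single epoch. We neglect the isolated, low-weight observations of Larissa in 1981 and of Proteus in 1991.

Let $\delta\lambda(t)$ be the anomalous longitude, and suppose $q\geq0$, so that $\delta\lambda$ is convex. Draw its chord over an interval $[t_a,t_b]$. Let $c_{ab}$ be the slope of the chord, and let $g(t)$ be $\delta\lambda$ minus the chord, extended as a straight line. By convexity, $g\leq0$ inside the interval and $g\geq0$ outside it. The force shifts the fitted slope by
\begin{equation}
\delta n=c_{ab}+\frac{\sum_j\mu_j\,g(t_j)\,(t_j-\bar t)}{\sum_j\mu_j\,(t_j-\bar t)^2}.\label{slope}
\end{equation}

For solution I, choose $[t_1,t_2]=[1989.6,\,2003.8]$. Then $g$ vanishes at the Voyager epoch. All the other data lie between 1997.5 and $t_2$, whereas $\bar t\leq1996.7$. No term in the numerator of Eq.~(\ref{slope}) is positive, so $\delta n_{\rm I}\leq c_{12}$.

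For solution II, choose $[t_3,t_4]=[2004.8,\,2009.6]$. The first campaign ends by 2005.4, and $\bar t\geq2005.4$, so its points have $g\leq0$ and $t_j\leq\bar t$. In 2009, $g=0$. In 2016, $g\geq0$ and $t_j\geq\bar t$. No term is negative, so $\delta n_{\rm II}\geq c_{34}$.

A chord slope is the average of the anomalous mean motion over its interval. The predicted $y$ therefore obeys
\begin{equation}
y\geq\frac{c_{34}-c_{12}}{n}=\int W(t)\,q(t)\,dt.\label{bound}
\end{equation}
Here $W$ rises linearly from 0 at $t_1$ to 1 at $t_2$, equals 1 until $t_3$, and falls linearly to 0 at $t_4$. If $q\leq0$, the inequality is reversed. No other information on the weights is needed.

Two integrals of $W$ will be used. The first is
\begin{equation}
\tau=\int W\,dt=10.5\ {\rm yr}.\label{tau}
\end{equation}
The second, $\int W|V|\,dt$, is the difference between the averages of $r$ over $[t_1,t_2]$ and $[t_3,t_4]$. Equation~(\ref{dist}) gives $30.146-30.043=0.103$ AU, which we round down to
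\begin{equation}
D=0.10\ {\rm AU}.\label{D}
\end{equation}

For a given force, let $S_i$ be the signed value of Eq.~(\ref{bound}) for satellite $i$, evaluated with $\eta=1$ and $s=s_0$. For the forces considered below $|q|$ increases with $s$, so the predicted $y_i$ satisfies $y_i/S_i\geq\eta$. It follows that the estimator
\begin{equation}
\hat\eta=\frac{\sum_iS_iy_i}{\sum_iS_i^2},\qquad \sigma_\eta=\frac{\sigma}{\left(\sum_iS_i^2\right)^{1/2}},\label{est}
\end{equation}
has expectation at least $\eta$. The upper limits $\eta<\hat\eta+2\sigma_\eta$ quoted below are thus conservative.

\subsection{Forces linear in velocity}

For $F^{(2)}$ we have $dF=\eta{\cal K}\,{\rm sgn}(v)\,dv$. With $\xi=V/b$, Eq.~(\ref{q2}) gives
\begin{equation}
q^{(2)}=\frac{3\eta{\cal K}s^2}{\pi}\left(\arcsin\xi+\xi\sqrt{1-\xi^2}\right)=\frac{6\eta{\cal K}sV}{\pi u}\left[1+O(\xi^2)\right].
\end{equation}
For $F^{(3)}$ it gives
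\begin{equation}
q^{(3)}=\frac32\,\eta{\cal K}s^2.
\end{equation}
Inserting these in Eq.~(\ref{bound}), we find
\begin{equation}
S^{(2)}=-\frac{6{\cal K}s_0D}{\pi u},\qquad S^{(3)}=\frac32\,{\cal K}s_0^2\,\tau.
\end{equation}
The values are listed in Table~\ref{pred}.

\begin{table}[h]
\tbl{Smallest changes $S$ of the mean motions predicted at full Pioneer strength, and the observed changes $y$. All entries are in units of $10^{-8}$.}
{\begin{tabular}{@{}lccccc@{}}\toprule
Satellite & $S^{(2)}$ & $S^{(3)}$ & $S^{(4)}$ & $S^{(5)}$ & $y$\\
\colrule
Despina & $-15.8$ & 2,715 & $-20.4$ & 1,898 & $+1.7\pm4$\\
Galatea & $-17.1$ & 2,715 & $-20.4$ & 1,747 & $+2.7\pm4$\\
Larissa & $-18.7$ & 2,715 & $-20.4$ & 1,604 & $+1.4\pm4$\\
Proteus & $-23.6$ & 2,715 & $-20.4$ & 1,268 & $-0.3\pm4$\\
\botrule
\end{tabular}\label{pred}}
\end{table}

The force $F^{(2)}$ should have slowed all four satellites, and none shows the predicted decrease. From Eq.~(\ref{est}),
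\begin{equation}
\hat\eta^{(2)}=-0.063\pm0.105,\qquad \eta^{(2)}<0.15,
\end{equation}
so that $\eta=1$ is rejected at $10\sigma$. The force $F^{(3)}$ should have sped them up by about a thousand times the observed differences:
\begin{equation}
\hat\eta^{(3)}=(5.1\pm7.4)\times10^{-4},\qquad \eta^{(3)}<2.0\times10^{-3}.
\end{equation}

\subsection{Forces quadratic in velocity}

For $F^{(4)}$ we use $\langle w(V+w)^2\rangle=Vb^2$ in Eq.~(\ref{q1}). Without any expansion in $V$,
\begin{equation}
q^{(4)}=3\eta{\cal H}s^2\,\frac{dr}{dt}.
\end{equation}
The relative change of the mean motion is thus the same for all coplanar satellites, and it follows the planet's distance from the Sun.

For $F^{(5)}$ we use $\langle|\cos\theta|^3\rangle=4/(3\pi)$, which gives
\begin{equation}
q^{(5)}=\frac4\pi\,\eta{\cal H}us^3\left[1+O(\xi^2)\right].
\end{equation}
Hence
\begin{equation}
S^{(4)}=-3{\cal H}s_0^2D,\qquad S^{(5)}=\frac4\pi\,{\cal H}us_0^3\,\tau,
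\end{equation}
with the values shown in Table~\ref{pred}. We obtain
\begin{equation}
\hat\eta^{(4)}=-0.067\pm0.098,\qquad \eta^{(4)}<0.13,
\end{equation}
\begin{equation}
\hat\eta^{(5)}=(0.9\pm1.2)\times10^{-3},\qquad \eta^{(5)}<3.4\times10^{-3}.
\end{equation}
The force $F^{(4)}$, which has the smallest effect on the planets, is rejected at more than $10\sigma$.

\subsection{Other velocity laws}

Any planetary test can be evaded by raising the power of $v_r$, since the radial velocities of the outer planets are at most about $0.1\,\vpio$. This device is much less effective against the satellites. For $p>0$, consider
\begin{equation}
F_{\rm even}=\eta\apio\left|\frac{v_r}{\vpio}\right|^p,\qquad F_{\rm odd}={\rm sgn}(v_r)\,F_{\rm even},
\end{equation}
which belong to classes (b) and (a), respectively. Put
\begin{equation}
m_p=\left\langle|\cos\theta|^p\right\rangle=\frac{\Gamma\left((p+1)/2\right)}{\sqrt\pi\,\Gamma\left(p/2+1\right)}.
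\end{equation}

For the even law, the average in Eq.~(\ref{q1}) is odd in $V$, with leading term $V\langle wF'(w)\rangle=pV\langle F(w)\rangle$. For the odd law it is even in $V$, with leading term $\langle wF(w)\rangle$. In both cases the relative corrections are $O\left((1+p^2)\xi^2\right)$. Therefore
\begin{equation}
S_{\rm even}=-\frac{3p\,m_p\apio D}{u^2}\left(\frac{us_0}{\vpio}\right)^p,\qquad
S_{\rm odd}=\frac{3m_{p+1}\apio s_0\tau}{u}\left(\frac{us_0}{\vpio}\right)^p.\label{power}
\end{equation}
For $p=1$ and $p=2$ these reduce to the previous results. Table~\ref{powers} gives other cases.

\begin{table}[h]
\tbl{Power laws. Columns 2--5: $-S_{\rm even}$ in units of $10^{-8}$. Column 6: estimated amplitude of the even law. Column 7: $2\sigma$ upper limit on the amplitude of the odd law.}
{\begin{tabular}{@{}ccccccc@{}}\toprule
$p$ & Despina & Galatea & Larissa & Proteus & $\hat\eta_{\rm even}$ & $\eta_{\rm odd}$\\
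\colrule
0.2 & 5.1 & 5.9 & 6.9 & 10.6 & $-0.14\pm0.27$ & $<0.0012$\\
0.5 & 10.4 & 11.8 & 13.4 & 19.1 & $-0.08\pm0.14$ & $<0.0015$\\
1 & 15.8 & 17.1 & 18.7 & 23.6 & $-0.06\pm0.11$ & $<0.0020$\\
2 & 20.4 & 20.4 & 20.4 & 20.4 & $-0.07\pm0.10$ & $<0.0034$\\
4 & 20.8 & 17.6 & 14.8 & 9.3 & $-0.10\pm0.12$ & $<0.0076$\\
6 & 17.6 & 12.7 & 9.0 & 3.5 & $-0.13\pm0.17$ & $<0.015$\\
10 & 10.7 & 5.5 & 2.8 & 0.4 & $-0.24\pm0.33$ & $<0.044$\\
\botrule
\end{tabular}\label{powers}}
\end{table}

The exclusion also holds between the tabulated exponents. The trigamma function $\psi'$ is decreasing and satisfies $\psi'(x)-\psi'(x+1)=1/x^2$. Hence
\begin{equation}
\frac{d^2\ln|S_{\rm even}|}{dp^2}=-\frac1{p^2}+\frac14\left[\psi'\left(\frac{p+1}2\right)-\psi'\left(\frac p2+1\right)\right]<0.
\end{equation}
Between two consecutive rows, each $|S_{\rm even}|$ is thus no smaller than the lesser of its two tabulated values. This gives $\sigma_\eta<0.33$ over the whole range. Moreover $\hat\eta_{\rm even}<0$ for every $p$: the only negative $y$ is that of Proteus, and its weight in Eq.~(\ref{est}) is less than twice that of Galatea. All even laws with $0.2\leq p\leq10$ are therefore rejected at more than $3\sigma$.

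For the odd laws, $S_{\rm odd}$ decreases with $p$. The Cauchy--Schwarz inequality gives
\begin{equation}
\hat\eta+2\sigma_\eta\leq\frac{\left(\sum_iy_i^2\right)^{1/2}+2\sigma}{\left(\sum_iS_i^2\right)^{1/2}}.
\end{equation}
Evaluating the right-hand side at $p=10$, we find $\eta_{\rm odd}<0.05$ for all $p\leq10$.

In class (a) no functional form is needed at all. Let $F$ be any non-decreasing function, and restrict the integral in Eq.~(\ref{q2}) to $|v|\leq v_*$. Equations~(\ref{Vrange}) and (\ref{bound}) then give
\begin{equation}
y\geq\frac{3\tau}{\pi u^2}\sqrt{u^2s_0^2-\left(v_*+65\ {\rm m\ s^{-1}}\right)^2}\;\left[F(v_*)-F(-v_*)\right].
\end{equation}
For Despina, $y<9.7\times10^{-8}$ at $2\sigma$. Taking $v_*=9$ km s$^{-1}$, for which the square root equals 3.94 km s$^{-1}$, we obtain
\begin{equation}
F(v_*)-F(-v_*)<1.02\times10^{-11}\ {\rm m\ s^{-2}}<0.012\,\apio.\label{mono}
\end{equation}
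This covers every drag-like law, as well as monotonic laws that act on outgoing bodies only. If such a force vanishes at $v_r=0$ and explains the anomaly, it must acquire almost $99\%$ of its strength between 9 and 12 km s$^{-1}$.

\subsection{Neglected terms and competing effects}\label{errors}

Let us first check the approximations of Sec.~\ref{general}. The terms of order $a/r$ are small even in comparison with $|V|/b$, which sets the size of the even effects. Neptune's oblateness changes the relation between $\dot n$ and $A_T$ by a fraction of order $10^{-3}$. If $F$ also varies with distance, $A_T$ gains a term proportional to $(\bds k\cdot\bds\rho)\,w\,\partial_rF$. This term is odd in $\theta$ and averages to zero, so our limits then apply to the amplitude at 30 AU.

The eccentricities $e$ are of order $10^{-3}$ or less and matter only for the even laws. Let $f$ be the true anomaly and $\chi$ the value of $\theta$ at pericenter. To first order in $e$,
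\begin{equation}
w=b\left[\cos(f+\chi)+e\cos\chi\right],\qquad n\,dt=(1-2e\cos f)\,df.
\end{equation}
For an even power law, this adds $ebF(b)\left[(p+1)m_p-2m_{p+2}\right]\cos\chi$ to the average in Eq.~(\ref{q1}). Since $m_{p+2}=m_p(p+1)/(p+2)$, it amounts to the replacement
\begin{equation}
V\rightarrow V+\frac{p+1}{p+2}\,eb\cos\chi.
\end{equation}
The added velocity is below 14 m s$^{-1}$, so the sign of $q$ is preserved. The angle $\chi$ circulates with the apsidal period, which is about 2.5 yr for Larissa and 13 yr for Proteus.\cite{Bro20} The correction is thus equivalent to an oscillation of $r$ smaller than 0.002 AU, or $2\%$ of $D$.

Known dynamical effects are too small to conceal the signal. A change $|y|=2\times10^{-7}$ displaces these satellites by 480--720 km in ten years. By comparison, their mutual attractions displace Larissa by about 20 km over four decades, and the periodic perturbation of Proteus by Triton is a few km.\cite{Bro20} We have left out Naiad and Thalassa, which are in resonance, and Hippocamp, which Voyager did not see.

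Tides in Neptune have not been reliably measured.\cite{Lai26} With the Love number $k_2=0.41$ and quality factor $Q=2\times10^4$ used in Ref.~\refcite{Bro20}, they contribute less than $10^{-8}$ to $y$. Much stronger tides would not rescue the forces. Proteus lies outside the synchronous orbit, so tides slow it down, adding to the effect of an even force. The other three lie inside, so tides speed them up, adding to the effect of an odd force.

The conclusion does not rest on combining the satellites. Galatea alone rejects $F^{(2)}$ and $F^{(4)}$ at about $5\sigma$ and $6\sigma$, and Proteus alone at about $6\sigma$ and $5\sigma$. Either one rejects $F^{(3)}$ and $F^{(5)}$ by hundreds of standard deviations. If the four errors were perfectly correlated, the even forces would still be rejected at $5\sigma$. A bias common to all four satellites could hide these forces only by cancelling them accidentally, and it would have to be as large as that caused by a one-minute error in the time tags.

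\section{Conclusions}

A sunward force that depends on radial velocity makes the mean motions of planetary satellites drift, at the rate given by Eq.~(\ref{q2}). The inner moons of Neptune show no such drift between 1989 and 2016. This rules out at 30 AU all four forces examined in Refs.~\refcite{Sta08} and \refcite{Ior09}, including the two that had remained viable. At $2\sigma$, the amplitudes relative to the Pioneer anomaly are below $0.15$ for $|v_r|$, $0.0020$ for $v_r$, $0.13$ for $v_r^2$ and $0.0034$ for $|v_r|v_r$. These limits use no model of the spacecraft, and they support the thermal explanation. The exclusion extends to all even and odd powers between $0.2$ and $10$, and Eq.~(\ref{mono}) constrains arbitrary monotonic laws.

Some possibilities lie outside the test. It says nothing about forces that switch on only beyond 30 AU or above about 10 km s$^{-1}$. The even and odd parts of a force could be tuned to cancel at Neptune. The test also does not apply to metric theories that yield a $v_r^2$ term in heliocentric motion, such as that of Jaekel and Reynaud,\cite{JR05} since in them the equivalence principle removes the local effect on a satellite.

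Finally, we have used published orbital solutions and have not refitted the astrometry. Our bound credits the 2016 data with no additional time baseline. A joint fit of the Voyager and HST positions, with $\eta$ as a free parameter, should therefore tighten the limits further.

\end{document}
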